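\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{ThmA}{Theorem~1}
\newtheorem*{ThmB}{Theorem~2}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\GProj}{GProj}
\DeclareMathOperator{\GInj}{GInj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\def\La{\Lambda}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\LL{{\mathcal L}}
\def\T{{\mathcal T}}
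\def\W{{\mathcal W}}
\def\Z{{\mathcal Z}}

\title{Semisimple modules and virtually Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beligiannis and Krause proved that an Artin algebra is virtually
Gorenstein precisely when the thick subcategory generated by its
finitely generated projective and injective modules is contravariantly
finite, or equivalently covariantly finite. We give a short proof of
this theorem. It uses no triangulated categories and quotes only
textbook facts about modules over Artin algebras.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\La$ is an Artin algebra over a commutative artinian ring
$k$. We write $\Mod\La$, $\Proj\La$ and $\Inj\La$ for the categories of
all, of projective, and of injective right $\La$-modules. Their finitely
generated parts are $\mod\La$, $\proj\La$ and $\inj\La$.

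A full subcategory of $\Mod\La$ or $\mod\La$ is \emph{thick} when it is
closed under direct summands, extensions, kernels of epimorphisms and
cokernels of monomorphisms. The projective and injective modules
generate two thick subcategories,
\[
\T=\Thick(\proj\La\cup\inj\La)\subseteq\mod\La,\qquad
\W=\Thick(\Proj\La\cup\Inj\La)\subseteq\Mod\La.
\]
A map $T\to C$ with $T\in\T$ is a \emph{right $\T$-approximation} if all
maps from modules in $\T$ to $C$ factor through it. One calls $\T$
\emph{contravariantly finite} if such a map exists for each
$C\in\mod\La$. Reversing the arrows gives \emph{left approximations} and
\emph{covariant finiteness}.

For a class $\C$ of modules, let $\C^\perp$ and ${}^\perp\C$ be its right
and left orthogonal in $\Mod\La$ with respect to all $\Ext^i_\La$ with
$i>0$. The Gorenstein projective and Gorenstein injective modules,
recalled in (\ref{se:tac}), give rise to the classes
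\[
\A=(\GProj\La)^\perp\quad\text{and}\quad\B={}^\perp(\GInj\La).
\]
Following Beligiannis and Reiten \cite{BR}, one says that $\La$ is
\emph{virtually Gorenstein} when $\A=\B$. Gorenstein algebras and
algebras of finite representation type are examples; see \cite{B}. The
subject of this note is the following result of Beligiannis and Krause
\cite[Theorem~1]{BK}.

\begin{ThmA}
Each of the following conditions implies the other two.
\begin{enumerate}
\item $\La$ is virtually Gorenstein.
\item $\T$ is contravariantly finite in $\mod\La$.
\item $\T$ is covariantly finite in $\mod\La$.
\end{enumerate}
\end{ThmA}

The proof in \cite{BK}, the only complete one known to us, has three
parts. The implication (1)~$\Rightarrow$~(2) compares compact objects in
stable categories, as in \cite{B}, and depends on the compact generation
of the homotopy category of injective modules \cite{K}. The equivalence
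of (2) and (3) is a case of a theorem of Krause and Solberg
\cite[Corollary~2.6]{KS}. Finally, (2) and (3) together give (1) by
extending two cotorsion pairs from $\mod\La$ to $\Mod\La$
\cite[Theorem~2.4]{KS}. Some ingredients have since become easier.
Chen \cite{C} gave a short proof of the Krause--Solberg theorem based on
\cite{GT}. Module theoretic descriptions of Gorenstein projective and
injective modules as orthogonal classes appear in work of Dey, Liu and
Lu \cite{DLL} and of Li \cite{L}.

We prove (2)~$\Rightarrow$~(1)~$\Rightarrow$~(3) directly. Duality then
closes the circle, so the Krause--Solberg theorem is not needed in any
form. The main point is that a single map, a minimal right
$\T$-approximation of $\La/\rad\La$, controls $\A$ as well as $\B$. Once
it exists, one induction along the radical filtration shows that both
classes equal $\W$. The auxiliary statements are variants of known
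arguments. We prove each in full and name its sources where it occurs;
our contribution is this way of combining them.

A key step in \cite{BK} is the next result, \cite[Theorem~2]{BK}. Our
proof of Theorem~1 does not use it, but we recover it at the end.

\begin{ThmB}
The classes $\A\cap\mod\La$ and $\B\cap\mod\La$ are both equal to $\T$.
\end{ThmB}

\section{Orthogonal classes}

We describe $\A$ and $\B$ in terms of complexes and relate both of them
to $\T^\perp$.

\subsection{Duality and the Nakayama functor}\label{se:facts}

Let $D=\Hom_k(-,E)$, where $E$ is an injective envelope of $k/\rad k$.
We use the following standard facts; see \cite{ARS} for background.
\begin{enumerate}
\item[(a)] The functor $D$ is exact and faithful on all modules. It
restricts to a duality between $\mod\La$ and $\mod\La^\op$ which
exchanges projectives and injectives.
\item[(b)] The injective modules are the direct summands of coproducts
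of copies of $D\La$. Products of projective modules are projective
\cite[Theorem~3.3]{Ch}.
\item[(c)] The functor $\nu=D\Hom_\La(-,\La)$ is an equivalence
$\proj\La\to\inj\La$ with quasi-inverse $\Hom_\La(D\La,-)$. For
$P\in\proj\La$ and $M\in\Mod\La$ we have naturally
\[
D\Hom_\La(P,M)\cong D(M\otimes_\La\Hom_\La(P,\La))\cong\Hom_\La(M,\nu P).
\]
\item[(d)] For $C\in\mod\La$, the functor $\Ext^1_\La(C,-)$ preserves
filtered colimits.
\end{enumerate}

\subsection{The classes $\A$ and $\B$}\label{se:tac}

An acyclic complex $P$ of projective modules is \emph{totally acyclic}
if $\Hom_\La(P,Q)$ is acyclic for all projective $Q$. The modules
$\Coker(P^{-1}\to P^0)$ arising from such complexes are the
\emph{Gorenstein projective} modules. Dually, an acyclic complex $I$ of
injective modules is \emph{totally acyclic} if $\Hom_\La(Q,I)$ is acyclic
for all injective $Q$, and the modules $\Ker(I^0\to I^1)$ are the
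\emph{Gorenstein injective} modules.

\begin{lem}
The classes $\A$ and $\B$ are thick and contain $\W$. Moreover, $\W$
contains the product $T^J$ for every $T\in\T$ and every set $J$.
\end{lem}
\begin{proof}
Let $P$ be a totally acyclic complex of projectives and
$G=\Coker(P^{-1}\to P^0)$. Then $\Ext^i_\La(G,M)=H^i\Hom_\La(P,M)$ for
$i>0$. Since $P$ may be shifted, $M$ lies in $\A$ exactly when
$\Hom_\La(P,M)$ is acyclic for all such $P$. This condition holds when
$M$ is projective or injective, and it defines a thick subcategory by
the long exact cohomology sequence. The argument for $\B$ is dual.

Products are exact, so the modules $X\in\mod\La$ with $X^J\in\W$ form a
thick subcategory. It contains $\proj\La$ and $\inj\La$, and therefore
$\T$.
\end{proof}

\subsection{The right orthogonal of $\T$}\label{se:perp}

Since $\T$ is closed under syzygies, a module $Y$ lies in $\T^\perp$ as
soon as $\Ext^1_\La(T,Y)=0$ for all $T\in\T$. The first assertion below
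is known; see \cite[Theorem~2.8]{L}, and \cite[Theorem~3.6]{DLL} for the
dual argument with finitely generated modules. The second uses the
familiar passage between the two kinds of totally acyclic complexes;
compare \cite[Proposition~3.4]{B}.

\begin{prop}
Every $Y\in\T^\perp$ is Gorenstein injective. If in addition $Y$ is
finitely generated, then $\Ext^1_\La(M,Y)=0$ for all $M\in\A\cup\B$.
\end{prop}
\begin{proof}
Choose generators of the $k$-module $\Hom_\La(D\La,Y)$, finitely many if
$Y$ is finitely generated. They define a map $\pi\colon Q\to Y$ from a
coproduct of copies of $D\La$, and every map from a module in $\inj\La$
to $Y$ factors through $\pi$. For $T\in\T$, the cokernel of an injective
envelope of $T$ lies in $\T$. Hence any map $T\to Y$ extends to this
envelope, and so it factors through $\pi$. Taking $T=\La$ shows that
$\pi$ is surjective. As $Q$ is injective, we also get
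$\Ext^1_\La(T,\Ker\pi)=0$ for all $T\in\T$. Thus $\Ker\pi\in\T^\perp$.

Repeat this step, and splice the result with a minimal injective
resolution of $Y$. We obtain an acyclic complex $I$ of injectives with
$Y=\Ker(I^0\to I^1)$ whose modules of cocycles all lie in $\T^\perp$; in
positive degrees this holds by dimension shifting. Since $D\La\in\T$,
the complex $\Hom_\La(D\La,I)$ is acyclic. By (b), $I$ is totally
acyclic, so $Y$ is Gorenstein injective. This also settles the case
$M\in\B$.

If $Y$ is finitely generated, then so is each $I^n$. Thus
$P=\Hom_\La(D\La,I)$ is an acyclic complex in $\proj\La$, and (c) gives
\[
D\Hom_\La(P,M)\cong\Hom_\La(M,I)\quad\text{for all }M\in\Mod\La.
\]
The right side is acyclic for projective $M$, so $P$ is totally acyclic.
Therefore the left side is acyclic for $M\in\A$, and then
$\Ext^1_\La(M,Y)=H^1\Hom_\La(M,I)=0$.
\end{proof}

\subsection{Minimal approximations}\label{se:wak}

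Finitely generated modules in $\T^\perp$ are supplied by Wakamatsu's
lemma \cite[Lemma~1.3]{AR}. For completeness we repeat the usual proof.

\begin{lem}
Let $\pi\colon T\to C$ be a right $\T$-approximation of $C$ with $T$ of
least possible length. Then $Y=\Ker\pi$ lies in $\T^\perp$.
\end{lem}
\begin{proof}
Every endomorphism $v$ of $T$ with $\pi v=\pi$ is invertible. Indeed,
$v^n(T)$ is a direct summand of $T$ for large $n$ by Fitting's lemma,
and $\pi$ restricts to an approximation on it, so $v^n(T)=T$.

Let $0\to Y\to U\to X\to 0$ be exact with $X\in\T$. The pushout $T'$ of
$T\leftarrow Y\to U$ lies in $\T$, and $\pi$ extends to a map $T'\to C$
which vanishes on $U$. Write this map as $\pi u$ with $u\colon T'\to T$.
Then $v=u|_T$ is invertible, and $v^{-1}u$ restricts to a retraction
$U\to Y$.
\end{proof}

\section{Filtrations}

This section contains one lemma for each of the two implications to be
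proved.

\subsection{Reduction to semisimple modules}\label{se:ss}

The idea of reducing approximation problems to simple modules is due to
Auslander and Reiten \cite[\S 3]{AR}, and \cite{KS} applies it to
arbitrary modules. The pushout step below is akin to the argument of
Gentle and Todorov \cite{GT}.

\begin{lem}
Let $\Z$ be a thick subcategory of $\Mod\La$ containing $\W$. Suppose
that every map from a module in $\Z$ to a semisimple module factors
through a module in $\W$. Then $\Z=\W$.
\end{lem}
\begin{proof}
We show by induction on the Loewy length of $N$ that every map
$f\colon M\to N$ with $M\in\Z$ factors through a module in $\W$. Applied
to the identity of $M$, this proves the lemma. Every module has finite
Loewy length because $\rad\La$ is nilpotent, and the case $N=0$ is
trivial.

Let $q\colon N\to N/\rad N$ be the projection. By hypothesis $qf=hg$ for
maps $g\colon M\to W$ and $h\colon W\to N/\rad N$ with $W\in\W$. We may
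assume that $g$ is surjective: choose an epimorphism $p\colon P\to W$
with $P$ projective, lift $hp$ to $l\colon P\to N$, and replace $M,f,g$
by $M\oplus P,(f,l),(g,p)$.

Now $K=\Ker g$ lies in $\Z$ and $f(K)\subseteq\rad N$. By induction,
$f|_K$ factors through a map $K\to W'$ with $W'\in\W$. So $f$ factors
through the pushout $V$ of $M\leftarrow K\to W'$. The exact sequence
$0\to W'\to V\to W\to 0$ shows that $V\in\W$.
\end{proof}

\subsection{Unions of modules from $\T$}\label{se:loc}

Let $\LL$ be the class of modules in which every finite subset is
contained in a submodule belonging to $\T$. The next lemma is of a
well-known type; compare \cite{AT} and \cite[\S 2]{L}. Its proof is the
countable case of the construction of Eklof and Trlifaj \cite{ET},
followed by Salce's pushout \cite{S}.

\begin{lem}
Every module $M\in\B$ is a direct summand of a module in $\LL$. Hence
every map from a finitely generated module to $M$ factors through a
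module in $\T$.
\end{lem}
\begin{proof}
The class $\LL$ contains all coproducts of modules in $\T$ and is closed
under unions of chains. It is also closed under extensions. For suppose
that $L'$ and $L/L'$ lie in $\LL$. A finite subset of $L$ is contained
in a finitely generated submodule $U$ whose image in $L/L'$ belongs to
$\T$. Choose $T\in\T$ with $U\cap L'\subseteq T\subseteq L'$. Then
$(U+T)/T\cong U/(U\cap L')$ lies in $\T$, and so does $U+T$.

Take an exact sequence $0\to Y_0\to F\to M\to 0$ with $F$ free. Given
$Y_n$, let $T$ run through representatives of the isomorphism classes in
$\T$ and let $\xi$ run through $\Ext^1_\La(T,Y_n)$. Form the extension
\[
0\lto Y_n\lto Y_{n+1}\lto\coprod_{(T,\xi)}T\lto 0
\]
whose component at $(T,\xi)$ is $\xi$. Each $\xi$ is in the image of the
connecting map, so it vanishes in $\Ext^1_\La(T,Y_{n+1})$. By (d), the
union $Y=\bigcup_nY_n$ lies in $\T^\perp$. Also $Y/Y_0\in\LL$, by the
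first paragraph. The pushout $L$ of $F\leftarrow Y_0\to Y$ fits into
exact sequences
\[
0\lto F\lto L\lto Y/Y_0\lto 0\quad\text{and}\quad
0\lto Y\lto L\lto M\lto 0.
\]
The first shows that $L\in\LL$. The second splits, because $Y$ is
Gorenstein injective by Proposition~\ref{se:perp}.
\end{proof}

\section{The theorems of Beligiannis and Krause}

\subsection{The characterization by approximations}\label{se:main}

We are ready to prove Theorem~1.

\begin{thm}
Each of the following conditions implies the other two.
\begin{enumerate}
\item $\La$ is virtually Gorenstein.
\item $\T$ is contravariantly finite in $\mod\La$.
\item $\T$ is covariantly finite in $\mod\La$.
\end{enumerate}
\end{thm}
\begin{proof}
(2) $\Rightarrow$ (1): Put $S=\La/\rad\La$ and choose a right
$\T$-approximation $T\to S$ with $T$ of least length. It is surjective
since $\La\in\T$, and its kernel is a finitely generated module in
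$\T^\perp$ by Lemma~\ref{se:wak}. Let $M\in\A\cup\B$. By
Proposition~\ref{se:perp}, every map $M\to S$ lifts to $T$. So every map
from $M$ to a product $S^J$ factors through $T^J$, which lies in $\W$ by
Lemma~\ref{se:tac}. Any semisimple module embeds in some $S^J$, and is a
direct summand of it because $S^J$ is semisimple. Thus Lemma~\ref{se:ss}
applies to both $\A$ and $\B$, and gives $\A=\W=\B$.

(1) $\Rightarrow$ (3): We use the standard product argument, as in
\cite[\S 4.2]{CB}; in \cite{BK} it is applied to Gorenstein injective
modules. Given $C\in\mod\La$, let $\phi\colon C\to\prod_\alpha T_\alpha$
have as its components all maps from $C$ to representatives of the
isomorphism classes in $\T$. The class $\A$ contains $\T$ and, being a
right orthogonal, is closed under products. So $\prod_\alpha T_\alpha$
lies in $\A=\B$. By Lemma~\ref{se:loc}, $\phi$ factors through a map
$C\to T$ with $T\in\T$. Then so does every component of $\phi$, which
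means that $C\to T$ is a left $\T$-approximation.

(3) $\Rightarrow$ (2): The duality $D$ identifies $\T$ with the
corresponding subcategory for $\La^\op$ and exchanges left and right
approximations. Hence $\La^\op$ satisfies (2). By the two implications
already proved, $\La^\op$ satisfies (3). Applying $D$ again yields (2)
for $\La$.
\end{proof}

The proof also identifies the common orthogonal class. In \cite{BK} this
is stated with $\W$ replaced by its closure, as a thick subcategory,
under products or under coproducts.

\begin{cor}
If $\La$ is virtually Gorenstein, then so is $\La^\op$, and
\[
(\GProj\La)^\perp=\Thick(\Proj\La\cup\Inj\La)={}^\perp(\GInj\La).
\]
\end{cor}

\subsection{The finitely generated modules in $\A$ and $\B$}

We end with Theorem~2, in which $\La$ is again an arbitrary Artin
algebra. The duality step is in the spirit of \cite[Lemma~8.6]{B}.

\begin{thm}
The classes $\A\cap\mod\La$ and $\B\cap\mod\La$ are both equal to $\T$.
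\end{thm}
\begin{proof}
Both classes contain $\T$ by Lemma~\ref{se:tac}. Applying
Lemma~\ref{se:loc} to identity maps gives $\B\cap\mod\La=\T$.

Let $I$ be a totally acyclic complex of injective $\La^\op$-modules. By
(a) and (b), $DI$ is an acyclic complex of projective $\La$-modules. For
$X\in\mod\La$, the natural map
$DI\otimes_\La DX\to D\Hom_{\La^\op}(DX,I)$ is invertible, as one sees
from a finite free presentation of $DX$. Dualizing it yields
\[
\Hom_\La(DI,X)\cong DD\Hom_{\La^\op}(DX,I).
\]
In particular $\Hom_\La(DI,\La)$ is acyclic. The inclusion
$\La^{(J)}\to\La^J$ of the coproduct into the product is pure, so its
cokernel is flat and hence projective. Thus every projective module is a
direct summand of some $\La^J$, and $DI$ is totally acyclic.

For $X\in\A\cap\mod\La$, the displayed complexes are therefore acyclic
for every $I$. This means that $DX\in{}^\perp(\GInj\La^\op)$. The first
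paragraph, applied to $\La^\op$, puts $DX$ in
$\Thick(\proj\La^\op\cup\inj\La^\op)$. Hence $X\in\T$.
\end{proof}

\end{document}
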